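\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\sub}{\mathbf{sub}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\lr}{\leftrightarrow}

\title{Probabilities of Sequents:\\ A Short Proof of the Soundness and Completeness of IPDEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the intuitionistic probabilistic dynamic epistemic logic IPDEL of Conradie, Frittella, Palmigiano, Tzimoulis and Wijnberg. We give a short proof of their theorem that IPDEL is sound and weakly complete with respect to algebraic probabilistic epistemic models. To a sequent $\gamma\Rightarrow\delta$ we attach the term $\mu_i(\gamma)-\mu_i(\gamma\wedge\delta)$, the probability that the sequent fails. The calculus proves that this term is additive under cut, and that it vanishes exactly when the sequent is known. The underivable sequents over the subformulas of a formula then form a countermodel, whose weights are supplied by Farkas' lemma.
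\end{abstract}

\section{Introduction}

Probabilistic dynamic epistemic logic \cite{Koo03,vBGK09} describes how the knowledge and the subjective probabilities of agents change when an event takes place. When a proposition can be undecided, as the validity of a contract is before a court has ruled, an agent may reasonably give low probability both to it and to its negation. This calls for an intuitionistic base and for intuitionistic probabilities \cite{Wea03}.

In \cite{MPS14,KP13}, dynamic epistemic logics are moved to an intuitionistic base by defining updates on algebras. In \cite{CFPTW19}, this method is extended to probabilities. The resulting logic, IPDEL, is shown there to be sound and weakly complete with respect to \emph{algebraic probabilistic epistemic models} (APE-models). As far as we know, that is the only proof in the literature. Its completeness half cuts a finite lattice out of the Boolean extension of the Lindenbaum--Tarski algebra, equips it with new operations, and verifies the modal axioms for them. It then obtains strictly monotone measures through a series of lemmas which rest on the completeness theorem for linear inequalities of \cite{FHM90}. Its soundness half analyses the intermediate algebras of the update and computes each of the eighteen reduction axioms.

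The present paper proves the same two theorems by a shorter route. The static modalities are eliminated at the outset, the countermodel is the ordinary finite canonical model of intuitionistic logic, and a single lemma (Lemma~\ref{lem:weights}) provides the probabilities. We need neither a Boolean extension nor a completeness theorem for inequalities. The only external results used are Birkhoff's representation theorem and Farkas' lemma.

Several ingredients are borrowed. Taking sets of subformulas as states and solving a linear system for their weights is the method of \cite{FHM90,FH94} in the classical setting. A theorem of the alternative is combined with filtration in \cite{HM01}, and knowledge is identified with probability one in \cite{ES14}. Extending a measure from a lattice to differences of its elements is classical \cite{Pet51}; see \cite{BFKMN22} for M\"obius inversion in another nonclassical probability logic. The relational models of Section~\ref{sec:rel} and their duality with APE-models come from \cite[Section 6]{CFPTW19}, and we give direct proofs of what we need about them. Two further ideas come from \cite[Appendix C]{CFPTW19}: using axiom P4 to get strict inequalities, and adding solutions to get all of them at once. Our contribution is to organize the proof around the probabilities of sequents.

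\paragraph{Structure of the paper.}
Section~\ref{sec:ipdel} recalls IPDEL and states the two theorems. Section~\ref{sec:method} explains the method. Section~\ref{sec:rel} represents APE-models and their updates relationally. Section~\ref{sec:compl}, the main section, proves completeness, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:sound} contains the verification of soundness, which depends only on Section~\ref{sec:rel}.

\section{Intuitionistic PDEL}\label{sec:ipdel}

The definitions in this section are those of \cite[Sections 4 and 5]{CFPTW19}. We fix a countable set of proposition letters $p$ and a non-empty finite set of agents $i$.

\subsection{The language of IPDEL}

\begin{definition}[Formulas]
Formulas are given by
\[
\varphi::=p\mid\bot\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid\lozenge_i\varphi\mid\Box_i\varphi\mid\dm{\Ev,e}\varphi\mid[\Ev,e]\varphi\mid\textstyle\sum_k\alpha_k\mu_i(\varphi_k)\geq\beta,
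\]
where $\alpha_k,\beta\in\Q$ and $e$ is an event of an event structure $\Ev$. A formula of the last kind is an \emph{$i$-inequality}. Its left-hand side is a \emph{term}, and the $\varphi_k$ are its immediate subformulas.
\end{definition}

We define $\top,\neg,\lr$ as usual. For terms $t,t'$ of the same agent, $t\geq t'$ means $t-t'\geq0$ and $t\leq\beta$ means $-t\geq-\beta$. An equation is a conjunction of two inequalities, and the empty term is $0\mu_i(\top)$.

\begin{definition}[Event structure]\label{def:event}
An \emph{event structure} $\Ev=(E,(\sim_i),(P_i),\Phi,\pre,\sub)$ consists of:
\begin{enumerate}
\item a non-empty finite set $E$ with equivalence relations $\sim_i$, and maps $P_i:E\to(0,1]$ which sum to $1$ on each $\sim_i$-class;
\item a finite set $\Phi$ of formulas such that, for distinct $\rho,\tau\in\Phi$, exactly one of $\neg(\rho\wedge\tau)$, $\rho\to\tau$, $\tau\to\rho$ is derivable; we write $\rho\prec\tau$ in the second case, so that $\prec$ is a strict order;
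\item probability distributions $\pre(\cdot\mid\rho)$ on $E$, for $\rho\in\Phi$, such that $\pre(e\mid\rho)=0$ and $\rho\prec\tau$ imply $\pre(e\mid\tau)=0$;
\item formulas $\sub(e,p)$, all but finitely many of which equal $p$.
\end{enumerate}
\end{definition}

Let $pre(e):=\bigvee\{\rho\in\Phi\mid\pre(e\mid\rho)\neq0\}$, and let $\mathrm{mb}(\rho)$ be the set of maximal elements of $\{\tau\mid\tau\prec\rho\}$. For $f\in E$ we abbreviate
\begin{equation}\label{eq:nu}
\mu_i^\rho(\psi):=\mu_i(\psi\wedge\rho)-\sum_{\tau\in\mathrm{mb}(\rho)}\mu_i(\psi\wedge\tau),
\qquad
\nu_{i,f}(\psi):=\sum_{\rho\in\Phi}P_i(f)\,\pre(f\mid\rho)\,\mu_i^\rho(\psi).
\end{equation}

\subsection{Algebraic semantics}

\begin{definition}[APE-model]
An \emph{epistemic Heyting algebra} is a finite Heyting algebra $\A$ with monotone operations $\lozenge_i,\Box_i$ which validate M1--M7 and E of Table~\ref{tab:ax}, and satisfy $\lozenge_i\bot=\bot$ and $\Box_i\top=\top$. An element is \emph{$i$-minimal} if it is minimal among the fixed points of $\lozenge_i$ other than $\bot$. An \emph{$i$-measure} is a strictly increasing real function $\mu_i$ on the elements lying below $i$-minimal ones, such that for every $i$-minimal $c$ and all $a,b\leq c$,
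\[
\mu_i(\bot)=0,\qquad\mu_i(c)=1,\qquad\mu_i(a)+\mu_i(b)=\mu_i(a\vee b)+\mu_i(a\wedge b).
\]
An \emph{APE-model} $\mathcal M$ is an epistemic Heyting algebra with an $i$-measure for each $i$ and a valuation of the letters.
\end{definition}

The next two definitions are given by simultaneous recursion. We apply \eqref{eq:nu} also to elements of $\A$, reading $\rho$ and $\tau$ as $\val\rho$ and $\val\tau$.

\begin{definition}[Updated model]\label{def:update}
The algebra of $\mathcal M^\Ev$ consists of the maps $g:E\to\A$ with $g(e)\leq\val{pre(e)}$ for all $e$. It is ordered pointwise, and
\begin{align*}
(\lozenge_ig)(e)&:=\val{pre(e)}\wedge\textstyle\bigvee_{f\sim_ie}\lozenge_i\,g(f),\\
(\Box_ig)(e)&:=\val{pre(e)}\wedge\textstyle\bigwedge_{f\sim_ie}\Box_i(\val{pre(f)}\to g(f)).
\end{align*}
If $g$ lies below the $i$-minimal element $c$, its measure is $\mu_i'(g)/\mu_i'(c)$, where $\mu_i'(g):=\sum_{f\in E}\nu_{i,f}(g(f))$. The letter $p$ is interpreted as $e\mapsto\val{pre(e)\wedge\sub(e,p)}$.
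\end{definition}

In \cite{CFPTW19} this algebra is presented as a quotient of $\A^E$; we have replaced each class by its least element. Proposition~\ref{prop:update} will show that $\mathcal M^\Ev$ is a well-defined APE-model.

\begin{definition}[Semantics]
Letters, $\bot$, the propositional connectives, $\lozenge_i$ and $\Box_i$ are interpreted by the valuation and the operations of $\A$. Further,
\begin{gather*}
\val{\dm{\Ev,e}\psi}:=\val\psi_{\mathcal M^\Ev}(e),\qquad
\val{[\Ev,e]\psi}:=\val{pre(e)}\to\val\psi_{\mathcal M^\Ev}(e),\\
\val{\textstyle\sum_k\alpha_k\mu_i(\psi_k)\geq\beta}:=\bigvee\{c\mid c\text{ is $i$-minimal and }\textstyle\sum_k\alpha_k\mu_i(\val{\psi_k}\wedge c)\geq\beta\}.
\end{gather*}
A formula is \emph{valid} if its value is $\top$ in every APE-model.
\end{definition}

\subsection{Axiomatisation}

Table~\ref{tab:ax} gives the calculus, with the labels of \cite[Table 2]{CFPTW19}. There $\dm e$ and $[e]$ stand for $\dm{\Ev,e}$ and $[\Ev,e]$.

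\begin{table}[t]
\centering\small
\caption{\textsc{Axioms and rules of IPDEL}}\label{tab:ax}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|llll|}
\hline
\multicolumn{4}{|c|}{The axioms of intuitionistic propositional logic}\\
\hline
M1&$\varphi\to\lozenge_i\varphi$&M2&$\Box_i\varphi\to\varphi$\\
M3&$\lozenge_i(\varphi\vee\psi)\to\lozenge_i\varphi\vee\lozenge_i\psi$&M4&$\Box_i(\varphi\to\psi)\to(\Box_i\varphi\to\Box_i\psi)$\\
M5&$\lozenge_i\varphi\to\Box_i\lozenge_i\varphi$&M6&$\lozenge_i\Box_i\varphi\to\Box_i\varphi$\\
M7&$\Box_i(\varphi\to\psi)\to(\lozenge_i\varphi\to\lozenge_i\psi)$&E&$\lozenge_i\varphi\vee\neg\lozenge_i\varphi$\\
\hline
N0&$t\geq t$&N1&$(t\geq\beta)\lr(t+0\mu_i(\varphi)\geq\beta)$\\
N2&\multicolumn{3}{l|}{$(t\geq\beta)\to(t'\geq\beta)$, where $t'$ is $t$ with its summands permuted}\\
N3&\multicolumn{3}{l|}{$(\sum_k\alpha_k\mu_i(\varphi_k)\geq\beta)\wedge(\sum_k\alpha'_k\mu_i(\varphi_k)\geq\beta')\to(\sum_k(\alpha_k+\alpha'_k)\mu_i(\varphi_k)\geq\beta+\beta')$}\\
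N4&$(t\geq\beta)\to(dt\geq d\beta)$ for $d\geq0$&N5&$(t\geq\beta)\vee(t\leq\beta)$\\
N6&$(t\geq\beta)\to\neg(t\leq\beta')$ for $\beta'<\beta$&&\\
\hline
P1&$\mu_i(\bot)=0$&P2&$\mu_i(\top)=1$\\
P3&\multicolumn{3}{l|}{$\mu_i(\varphi)+\mu_i(\psi)=\mu_i(\varphi\vee\psi)+\mu_i(\varphi\wedge\psi)$}\\
P4&\multicolumn{3}{l|}{$\big(\Box_i(\varphi\to\psi)\wedge(\mu_i(\varphi)=\mu_i(\psi))\big)\lr\Box_i(\psi\lr\varphi)$}\\
P5&\multicolumn{3}{l|}{$\sigma\to\Box_i\sigma$ for every $i$-inequality $\sigma$}\\
\hline
I1&$[e]p\lr(pre(e)\to\sub(e,p))$&I2&$\dm ep\lr pre(e)\wedge\sub(e,p)$\\
I3&$[e]\top\lr\top$&I4&$\dm e\top\lr pre(e)$\\
I5&$[e]\bot\lr\neg pre(e)$&I6&$\dm e\bot\lr\bot$\\
I7&$[e](\varphi\wedge\psi)\lr[e]\varphi\wedge[e]\psi$&I8&$\dm e(\varphi\wedge\psi)\lr\dm e\varphi\wedge\dm e\psi$\\
I9&$[e](\varphi\vee\psi)\lr(pre(e)\to\dm e\varphi\vee\dm e\psi)$&I10&$\dm e(\varphi\vee\psi)\lr\dm e\varphi\vee\dm e\psi$\\
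I11&$[e](\varphi\to\psi)\lr(\dm e\varphi\to\dm e\psi)$&I12&$\dm e(\varphi\to\psi)\lr pre(e)\wedge(\dm e\varphi\to\dm e\psi)$\\
I13&$[e]\lozenge_i\psi\lr(pre(e)\to\bigvee_{f\sim_ie}\lozenge_i\dm f\psi)$&I14&$\dm e\lozenge_i\psi\lr pre(e)\wedge\bigvee_{f\sim_ie}\lozenge_i\dm f\psi$\\
I15&$[e]\Box_i\psi\lr(pre(e)\to\bigwedge_{f\sim_ie}\Box_i[f]\psi)$&I16&$\dm e\Box_i\psi\lr pre(e)\wedge\bigwedge_{f\sim_ie}\Box_i[f]\psi$\\
I17&\multicolumn{3}{l|}{$[e](\sum_k\alpha_k\mu_i(\psi_k)\geq\beta)\lr\big(pre(e)\to\big(\sum_{f\sim_ie}(\sum_k\alpha_k\nu_{i,f}([f]\psi_k)-\beta\nu_{i,f}(\top))\geq0\big)\big)$}\\
I18&\multicolumn{3}{l|}{$\dm e(\sum_k\alpha_k\mu_i(\psi_k)\geq\beta)\lr pre(e)\wedge\big(\sum_{f\sim_ie}(\sum_k\alpha_k\nu_{i,f}(\dm f\psi_k)-\beta\nu_{i,f}(\top))\geq0\big)$}\\
\hline
MP&from $\varphi$ and $\varphi\to\psi$ infer $\psi$&Sub$_\mu$&from $\varphi\to\psi$ infer $\mu_i(\varphi)\leq\mu_i(\psi)$\\
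Nec$_i$&from $\varphi$ infer $\Box_i\varphi$&Nec$_\alpha$&from $\varphi$ infer $[e]\varphi$\\
SubEq&\multicolumn{3}{l|}{from $\varphi\lr\psi$ infer $\chi\lr\chi'$, where $\chi'$ is $\chi$ with occurrences of $\varphi$ replaced by $\psi$}\\
\hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:reading}
We make three points of reading explicit. First, I17 and I18 are displayed in \cite{CFPTW19} for one summand. We state them for all terms, as the reduction of dynamic formulas requires, there as here. Second, the probabilities in event structures are rational, so that these two axioms are formulas.

Third, Definition~\ref{def:event} mentions derivability, so the language is built in stages. Stage $0$ has no dynamic modalities, and stage $n+1$ allows the event structures whose formulas and derivations belong to stage $n$. The two theorems below are proved by induction on the stage. The induction hypothesis is used only to know that the formulas declared derivable in Definition~\ref{def:event}(2) are valid, and we assume this from now on. It follows that derivability does not depend on the stage.
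\end{remark}

\begin{theorem}[Soundness]\label{thm:sound}
Every derivable formula is valid.
\end{theorem}

\begin{theorem}[Completeness]\label{thm:compl}
Every valid formula is derivable.
\end{theorem}

\section{Methodology}\label{sec:method}

In the classical completeness proof, a state is a complete description $\gamma\wedge\neg\delta$, where $\gamma$ is the conjunction of the relevant true formulas and $\delta$ is the disjunction of the false ones. The unknown weight of the state is the term $\mu_i(\gamma\wedge\neg\delta)$. Intuitionistically, the set of points where $\gamma$ holds and $\delta$ fails need not be the truth set of any formula. Its probability is nevertheless the value of a term, namely
\[
m_i(\gamma,\delta):=\mu_i(\gamma)-\mu_i(\gamma\wedge\delta).
\]
We think of it as the probability that the sequent $\gamma\Rightarrow\delta$ fails.

Cutting this sequent on a formula $\theta$ produces the premises $\gamma\wedge\theta\Rightarrow\delta$ and $\gamma\Rightarrow\delta\vee\theta$. We use this step twice. If the sequent is underivable, then so is one of the premises, and this produces the states of the countermodel. Also, the probability of failure of the sequent is provably the sum of those of the premises, and this expresses every $\mu_i(\psi)$ through the weights of the states. Axiom P4 links the two uses: it tells us which weights are provably zero.

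The two external results are the following.
\begin{description}
\item[Birkhoff's theorem] \cite[Chapter 5]{DP02}. Every finite distributive lattice is isomorphic to the lattice of up-sets of a finite poset.
\item[Farkas' lemma] \cite[Chapter 7]{Sch86}. Let $F\subseteq\Q^n$ be finite and $c\in\Q^n$. If $-c$ is not a non-negative rational combination of members of $F$, then some $x\in\Q^n$ satisfies $c\cdot x>0$ and $c'\cdot x\geq0$ for all $c'\in F$.
\end{description}

\section{Relational semantics}\label{sec:rel}

\subsection{APE-models and Kripke models}

We begin with standard facts about monadic Heyting algebras (cf.\ \cite{Bez98}). They will be applied both to APE-models and to the Lindenbaum--Tarski algebra.

\begin{lemma}\label{lem:fixed}
Let $\lozenge,\Box$ be monotone operations on a Heyting algebra which validate M1, M2, M5--M7 and E. Then they have the same fixed elements. These include $\bot$ and $\top$, are closed under $\wedge,\vee,\neg$, and satisfy $a\vee\neg a=\top$. For every $a$, the least fixed element above $a$ is $\lozenge a$, the greatest one below $a$ is $\Box a$, and $\lozenge a=\neg\Box\neg a$.
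\end{lemma}

\begin{proof}
M1, M2, M5 and M6 give $\Box\lozenge a=\lozenge a$ and $\lozenge\Box a=\Box a$. So an element fixed by one operation is fixed by the other, and $\lozenge a$ and $\Box a$ are fixed. Their extremal properties follow from M1, M2 and monotonicity. For the same reasons, $\Box$ fixes $\bot$ and joins of fixed elements, and $\lozenge$ fixes $\top$ and meets of fixed elements.

If $a$ is fixed, then E gives $a\vee\neg a=\top$, and M7 gives $a=\Box a\leq\Box(\neg a\to\bot)\leq\neg\lozenge\neg a$. Hence $\lozenge\neg a\leq\neg a$, so $\neg a$ is fixed. Finally, for any $a$ and any fixed $b$, we have $a\leq b$ iff $\neg b\leq\neg a$ iff $\neg b\leq\Box\neg a$ iff $\neg\Box\neg a\leq b$. Thus $\neg\Box\neg a$ is the least fixed element above $a$.
\end{proof}

\begin{definition}[IPDEL-model]
An \emph{IPDEL-model} $\M=(W,\leq,(\sim_i),(P_i),V)$ consists of a finite, possibly empty, poset $W$, equivalence relations $\sim_i$ containing $\leq$, maps $P_i:W\to(0,1]$, and an up-set $V(p)$ for each letter. The $\sim_i$-classes are called \emph{$i$-cells}, and $P_i$ must sum to $1$ on each of them. We write $[w]_i$ for the $i$-cell of $w$, and $P_i(X)$ for $\sum_{w\in X}P_i(w)$.

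The \emph{complex algebra} $\M^+$ is the Heyting algebra of up-sets of $W$ with the valuation $V$, where $\lozenge_iX$ is the union of the $i$-cells meeting $X$, $\Box_iX$ is the union of the $i$-cells contained in $X$, and $\mu_i(X):=P_i(X)$ for $X$ inside an $i$-cell.
\end{definition}

\begin{proposition}\label{prop:rep}
Up to isomorphism, the APE-models are exactly the complex algebras of IPDEL-models.
\end{proposition}

\begin{proof}
In $\M^+$, a union of $i$-cells is an up-set and so is its complement. Hence the Heyting operations on such unions are the Boolean ones. Moreover,
\begin{equation}\label{eq:boximp}
w\in\Box_i(X\to Y)\quad\text{iff}\quad X\cap[w]_i\subseteq Y.
\end{equation}
So the modal axioms hold as they do in S5. The $i$-minimal elements are the $i$-cells, and $\mu_i$ is an $i$-measure because the weights are positive.

Conversely, by Birkhoff's theorem we may take the algebra of an APE-model to consist of the up-sets of a finite poset $W$. By Lemma~\ref{lem:fixed}, the fixed points of $\lozenge_i$ form a field of subsets of $W$. Its atoms are the $i$-minimal elements, and they partition $W$ into up-sets. Take them as the $i$-cells. By the same lemma, $\lozenge_i$ and $\Box_i$ have the required form. Put
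\[
P_i(w):=\mu_i({\uparrow}w)-\mu_i({\uparrow}w\setminus\{w\})>0.
\]
Let $X$ be an up-set inside an $i$-cell, and let $w$ be minimal in $X$. The modular law for $X\setminus\{w\}$ and ${\uparrow}w$ gives $\mu_i(X)=\mu_i(X\setminus\{w\})+P_i(w)$. By induction, $\mu_i(X)=P_i(X)$. In particular, $P_i$ sums to $1$ on each $i$-cell.
\end{proof}

We interpret formulas in $\M$ through $\M^+$. Thus an $i$-inequality holds at $w$ iff it is true when each $\mu_i(\psi)$ is read as $P_i(\val\psi\cap[w]_i)$.

\subsection{Dualizing the update}

Fix $\M$ and $\Ev$. Incomparable members of $\Phi$ have disjoint truth sets, so the members true at a point $w$ form a $\prec$-chain. If this chain is non-empty, call its least element $\rho_w$ and put $\pre(e\mid w):=\pre(e\mid\rho_w)$. Otherwise put $\pre(e\mid w):=0$. Let
\[
Q_i(w,e):=P_i(w)\,P_i(e)\,\pre(e\mid w).
\]
By Definition~\ref{def:event}(3), $Q_i(w,e)>0$ iff $w\in\val{pre(e)}$.

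The truth sets of the members of $\mathrm{mb}(\rho)$ are disjoint, and their union is $\{w\in\val\rho\mid\rho_w\neq\rho\}$. So for every up-set $X$ inside an $i$-cell we have $\mu_i^\rho(X)=P_i(\{w\in X\mid\rho_w=\rho\})$, and therefore
\begin{equation}\label{eq:Q}
\nu_{i,f}(X)=\sum_{w\in X}Q_i(w,f).
\end{equation}

Now define an IPDEL-model $\M^\Ev$ by the product rule of \cite{vBGK09}. Its points are the pairs $(w,e)$ with $w\in\val{pre(e)}$. Put $(w,e)\leq(u,f)$ iff $w\leq u$ and $e=f$, and $(w,e)\sim_i(u,f)$ iff $w\sim_iu$ and $e\sim_if$. The weights are the $Q_i$, normalized on each $i$-cell. The letter $p$ holds at $(w,e)$ iff $w\in\val{\sub(e,p)}$.

\begin{proposition}\label{prop:update}
The map $g\mapsto\hat g:=\{(w,e)\mid w\in g(e)\}$ is an isomorphism from $(\M^+)^\Ev$ onto $(\M^\Ev)^+$. In particular, the update of an APE-model is an APE-model.
\end{proposition}

\begin{proof}
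The map is an order isomorphism, hence a Heyting isomorphism, and it respects the valuations. Compare Definition~\ref{def:update} with the $i$-cells of $\M^\Ev$: the map preserves $\lozenge_i$ by inspection, and $\Box_i$ by \eqref{eq:boximp}. So the $i$-minimal elements correspond to the $i$-cells. If $\hat g$ lies inside an $i$-cell, then so does each $g(f)$, and \eqref{eq:Q} gives $\mu_i'(g)=Q_i(\hat g)$. Hence the measures agree.
\end{proof}

\section{Completeness of IPDEL}\label{sec:compl}

\paragraph{Structure of the section.}
Section~\ref{ssec:seq} derives the properties of $m_i$. Section~\ref{ssec:red} eliminates all modalities. Section~\ref{ssec:model} builds a countermodel for the formulas that remain.

\medskip
By Nec$_i$, M4 and M7, the operations $\Box_i$ and $\lozenge_i$ are monotone on the Lindenbaum--Tarski algebra, so Lemma~\ref{lem:fixed} applies to it. By P5 and M2, each $i$-inequality $\sigma$ is fixed by $\Box_i$. In particular, $\vdash\sigma\vee\neg\sigma$.

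\subsection{Probabilities of sequents}\label{ssec:seq}

\begin{lemma}\label{lem:lin}
Up to provable equivalence, $t\geq\beta$ depends on $t$ only as a linear form in the symbols $\mu_i(\psi)$. Moreover $\vdash0\geq0$, and for all rational $d,d'\geq0$,
\[
\vdash(t\geq\beta)\wedge(t'\geq\beta')\to(dt+d't'\geq d\beta+d'\beta').
\]
\end{lemma}

\begin{proof}
By N1 and N2 we may reorder summands, and insert or delete those with coefficient $0$. So any two inequalities can be written over the same list of formulas, and then scaled and added by N4 and N3. Adding the instance $b\mu_i(\psi)-b\mu_i(\psi)\geq0$ of N0 turns $a\mu_i(\psi)+b\mu_i(\psi)$ into $(a+b)\mu_i(\psi)+0\mu_i(\psi)$, and the instance for $-b$ turns it back. Hence like summands can be collected. Collecting them in N0 gives $0\geq0$.
\end{proof}

It follows that derivable equations may be substituted into inequalities. By Sub$_\mu$, these include $\mu_i(\varphi)=\mu_i(\psi)$ whenever $\vdash\varphi\lr\psi$. We use both facts without mention.

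\begin{lemma}\label{lem:seq}
The following are derivable:
\begin{enumerate}
\item $m_i(\gamma,\delta)\geq0$;
\item $(m_i(\gamma,\delta)\leq0)\lr\Box_i(\gamma\to\delta)$;
\item $m_i(\gamma,\delta)=m_i(\gamma\wedge\theta,\delta)+m_i(\gamma,\delta\vee\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is Sub$_\mu$ applied to $\gamma\wedge\delta\to\gamma$. For item 2, take $\varphi:=\gamma\wedge\delta$ and $\psi:=\gamma$ in P4. Then $\Box_i(\varphi\to\psi)$ is derivable, $\psi\lr\varphi$ is equivalent to $\gamma\to\delta$, and by item 1 the equation $\mu_i(\varphi)=\mu_i(\psi)$ is equivalent to $m_i(\gamma,\delta)\leq0$. Item 3 is a rearrangement of
\[
\mu_i(\gamma\wedge\delta)+\mu_i(\gamma\wedge\theta)=\mu_i(\gamma\wedge(\delta\vee\theta))+\mu_i(\gamma\wedge\theta\wedge\delta),
\]
which holds by P3.
\end{proof}

\subsection{Eliminating the modalities}\label{ssec:red}

Call a formula \emph{basic} if it is built from letters and $\bot$ using only $\wedge,\vee,\to$ and inequalities, which may be nested.

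\begin{lemma}\label{lem:red}
Every formula is provably equivalent to a basic formula.
\end{lemma}

\begin{proof}
Call a formula \emph{reducible} if it has this property. By SubEq, reducible formulas are closed under $\wedge,\vee,\to$ and the formation of inequalities. They are closed under $\Box_i$ and $\lozenge_i$, since Lemmas~\ref{lem:seq}(2) and~\ref{lem:fixed} give
\[
\vdash\Box_i\psi\lr(m_i(\top,\psi)\leq0),\qquad\vdash\lozenge_i\psi\lr\neg\Box_i\neg\psi.
\]
Suppose that the formulas occurring in $\Ev$ are reducible. We show by induction on a basic $\psi$ that $\dm{\Ev,e}\psi$ and $[\Ev,e]\psi$ are reducible for all $e$. One of I1, I2, I5--I12, I17, I18 applies. Its right-hand side is built by the operations above from letters, $\bot$, formulas of $\Ev$, and formulas $\dm{\Ev,f}\chi$ or $[\Ev,f]\chi$ with $\chi$ an immediate subformula of $\psi$. So it is reducible. By SubEq the conclusion extends to all reducible $\psi$. The lemma follows by induction on formulas.
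\end{proof}

\subsection{The countermodel}\label{ssec:model}

Fix an underivable basic formula $\varphi_0$. Let $\Sigma$ consist of its subformulas, the negations of the inequalities among them, and $\bot$. For $w\subseteq\Sigma$ put
\[
\gamma_w:=\textstyle\bigwedge w,\qquad\delta_w:=\textstyle\bigvee(\Sigma\setminus w).
\]
Call $w$ a \emph{state} if $\nvdash\gamma_w\to\delta_w$. Let $W$ be the set of states, ordered by inclusion.

\begin{lemma}\label{lem:states}
Let $X,Y\subseteq\Sigma$ and $w\in W$, and let the formulas in items 2--4 belong to $\Sigma$.
\begin{enumerate}
\item Some state contains $X$ and is disjoint from $Y$ iff $\nvdash\bigwedge X\to\bigvee Y$.
\item $\bot\notin w$; \ $\psi\wedge\chi\in w$ iff both $\psi,\chi\in w$; \ $\psi\vee\chi\in w$ iff $\psi\in w$ or $\chi\in w$.
\item $\psi\to\chi\in w$ iff every state $u\supseteq w$ which contains $\psi$ contains $\chi$.
\item For each inequality $\sigma$, exactly one of $\sigma,\neg\sigma$ belongs to $w$.
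\end{enumerate}
\end{lemma}

\begin{proof}
In item 1, the forward direction is weakening. Conversely, by cut, any $\theta\in\Sigma$ can be added to one of $X,Y$ so that the implication stays underivable. Repeat this until $X\cup Y=\Sigma$; then $X$ is a state disjoint from $Y$.

Items 2 and 4 and the forward direction of item 3 follow from the forward direction of item 1, using $\vdash\sigma\vee\neg\sigma$ for item 4. Finally, if $\psi\to\chi\notin w$, then $\nvdash\gamma_w\wedge\psi\to\chi$, and item 1 gives a state containing $w\cup\{\psi\}$ but not $\chi$.
\end{proof}

Put $w\sim_iu$ iff $w$ and $u$ contain the same $i$-inequalities. By item 4, $w\subseteq u$ implies $w\sim_iu$. Put $V(p):=\{w\in W\mid p\in w\}$. It remains to choose the weights.

\begin{lemma}\label{lem:weights}
On each $i$-cell $C$ there is a strictly positive rational probability distribution $P_i$ such that, for every $w\in C$ and every $i$-inequality $\sigma=(\sum_k\alpha_k\mu_i(\psi_k)\geq\beta)$ in $\Sigma$,
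\[
\sigma\in w\quad\text{iff}\quad\textstyle\sum_k\alpha_k\,P_i(\{u\in C\mid\psi_k\in u\})\geq\beta.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $i$-inequalities and negated $i$-inequalities common to the states in $C$, and let $\lambda:=\bigwedge\Lambda$. Write $m_w:=m_i(\gamma_w,\delta_w)$ for every $w\subseteq\Sigma$, whether or not it is a state.

\medskip\noindent\emph{Step 1: the terms that vanish.} We claim that
\begin{equation}\label{eq:zero}
\vdash\lambda\to(m_w\leq0)\quad\text{iff}\quad w\notin C.
\end{equation}
Since $\lambda$ is fixed by $\Box_i$, Lemmas~\ref{lem:seq}(2) and~\ref{lem:fixed} show that the left side is equivalent to $\vdash\lambda\to(\gamma_w\to\delta_w)$. This holds if $w$ is not a state. It holds if $w$ is a state outside $C$, since then some member of $\Lambda$ is a disjunct of $\delta_w$. It fails if $w\in C$, since then $\vdash\gamma_w\to\lambda$ and $\nvdash\gamma_w\to\delta_w$.

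\medskip\noindent\emph{Step 2: expanding the inequalities.} Let $\psi\in\Sigma$. By P1 and P2 we have $\vdash\mu_i(\psi)=m_i(\psi,\bot)$ and $\vdash m_i(\top,\bot)=1$. Use Lemma~\ref{lem:seq}(3) to split $m_i(\psi,\bot)$ successively on every other member of $\Sigma$, and $m_i(\top,\bot)$ on every member of $\Sigma$. This gives
\[
\vdash\mu_i(\psi)=\sum_{\psi\in w\subseteq\Sigma}m_w,\qquad\vdash\sum_{w\subseteq\Sigma}m_w=1.
\]
Under the hypothesis $\lambda$, the summands with $w\notin C$ are zero, by \eqref{eq:zero} and Lemma~\ref{lem:seq}(1). For $\sigma=(t\geq\beta)$ as in the statement, define $c^\sigma\in\Q^C$ by $c^\sigma_w:=\big(\sum_{k:\,\psi_k\in w}\alpha_k\big)-\beta$. Then
\begin{equation}\label{eq:expand}
\vdash\lambda\to\Big(t-\sum_{w\in C}c^\sigma_wm_w=\beta\Big).
\end{equation}

\medskip\noindent\emph{Step 3: separation.} By Lemma~\ref{lem:lin}, the set
\[
K:=\Big\{c\in\Q^C\ \Big|\ \vdash\lambda\to\Big(\sum_{w\in C}c_wm_w\geq0\Big)\Big\}
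\]
is closed under non-negative rational combinations. It contains the following vectors.
\begin{itemize}
\item[(a)] Each unit vector, by Lemma~\ref{lem:seq}(1). Its negative is not in $K$, by \eqref{eq:zero}.
\item[(b)] The vector $-c^\sigma$ whenever $\neg\sigma\in\Lambda$, by N5 and \eqref{eq:expand}. Its negative is not in $K$: otherwise \eqref{eq:expand} would give $\vdash\lambda\to\sigma$, hence $\vdash\neg\lambda$, although $\Lambda$ is contained in a state.
\item[(c)] The vector $c^\sigma$ whenever $\sigma\in\Lambda$, by \eqref{eq:expand}.
\end{itemize}
Let $F\subseteq K$ be the finite set of these vectors. For each $c$ in (a) or (b), the vector $-c$ is not a non-negative combination of members of $F$. So Farkas' lemma gives a vector whose product is positive with $c$ and non-negative with all of $F$. Let $x$ be the sum of these vectors. Then all $x_w$ are positive, $c^\sigma\cdot x<0$ if $\neg\sigma\in\Lambda$, and $c^\sigma\cdot x\geq0$ if $\sigma\in\Lambda$. Scale $x$ so that its entries sum to $1$, and put $P_i(w):=x_w$. Since
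\[
c^\sigma\cdot x=\textstyle\sum_k\alpha_k\,P_i(\{u\in C\mid\psi_k\in u\})-\beta,
\]
this distribution is as required.
\end{proof}

With these weights, $\M:=(W,\subseteq,(\sim_i),(P_i),V)$ is an IPDEL-model.

\begin{lemma}[Truth Lemma]\label{lem:truth}
In $\M$ we have $\val\psi=\{w\in W\mid\psi\in w\}$ for all $\psi\in\Sigma$.
\end{lemma}

\begin{proof}
Argue by induction on $\psi$. Use the definition of $V$ for letters, Lemma~\ref{lem:states} for $\bot,\wedge,\vee,\to$, and Lemma~\ref{lem:weights} for inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
Let $\varphi$ be underivable. By Lemma~\ref{lem:red} it is provably equivalent to a basic formula $\varphi_0$, which is also underivable. By Lemma~\ref{lem:states}(1), some state omits $\varphi_0$. So $\val{\varphi_0}\neq W$ in the APE-model $\M^+$, by Lemma~\ref{lem:truth}. By soundness, $\val\varphi=\val{\varphi_0}$. Hence $\varphi$ is not valid.
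\end{proof}

\section{Conclusion}\label{sec:concl}

\paragraph{Present contributions.}
We have reproved the soundness and weak completeness of IPDEL, for any finite set of agents and with nested probabilities and updates. The probabilistic content of the completeness proof lies in the three laws of Lemma~\ref{lem:seq} and the separation argument of Lemma~\ref{lem:weights}.

\paragraph{Small models.}
A state is determined by the subformulas of $\varphi_0$ that it contains. So an underivable basic formula with $n$ subformulas fails in an IPDEL-model with at most $2^n$ points and rational weights.

\paragraph{Redundant axioms.}
The derivations in Section~\ref{sec:compl} never use M3, N6, I3, I4, I13--I16 or Nec$_\alpha$. These can therefore be dropped without changing the set of theorems.

\appendix
\section{Proof of the Soundness of IPDEL}\label{app:sound}

We prove Theorem~\ref{thm:sound}. By Propositions~\ref{prop:rep} and~\ref{prop:update}, we may work in an IPDEL-model $\M$ and its updates $\M^\Ev$.

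\paragraph{Static axioms and rules.}
The propositional and modal axioms hold because $\M^+$ is an epistemic Heyting algebra. The truth set of an $i$-inequality is a union of $i$-cells. This gives P5, and shows that the connectives act classically on $i$-inequalities. So N0--N6 are facts about real numbers, while P1--P3 and Sub$_\mu$ are facts about the distribution $P_i$ on $[w]_i$. By \eqref{eq:boximp}, P4 says that two subsets of $[w]_i$ are equal iff the first is included in the second and has the same probability. This holds because the weights are positive.

MP and Nec$_i$ clearly preserve validity, and Nec$_\alpha$ does so because $\M^\Ev$ is again a model. SubEq preserves validity because the semantics is compositional; in particular, an update depends on the formulas of $\Ev$ only through their truth sets and the order $\prec$.

\paragraph{Reduction axioms.}
By Proposition~\ref{prop:update},
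\begin{equation}\label{eq:dyn}
\val{\dm e\psi}=\{w\mid(w,e)\in\val\psi_{\M^\Ev}\},\qquad\val{[e]\psi}=\val{pre(e)}\to\val{\dm e\psi}.
\end{equation}
Consider first the even-numbered axioms. Both sides of each are false outside $\val{pre(e)}$, so let $w\in\val{pre(e)}$. The points above $(w,e)$ are the $(u,e)$ with $u\geq w$. The $i$-cell $D$ of $(w,e)$ consists of the $(u,f)$ with $f\sim_ie$ and $u\in[w]_i\cap\val{pre(f)}$. Hence each of I2, I4, \dots, I16 restates the truth condition at $(w,e)$ of the formula under $\dm e$; for I16 use \eqref{eq:boximp} as well.

For I18, equation \eqref{eq:Q} shows that at $w$ the terms
\[
\sum_{f\sim_ie}\nu_{i,f}(\dm f\psi)\qquad\text{and}\qquad\sum_{f\sim_ie}\nu_{i,f}(\top)
\]
have the values $Q_i(\val\psi_{\M^\Ev}\cap D)$ and $Q_i(D)>0$. So the inequality on the right of I18 is the truth condition at $(w,e)$ of the one on the left, multiplied by $Q_i(D)$. The first value does not change if $\dm f$ is replaced by $[f]$, since $\dm f\psi$ and $[f]\psi$ agree on $\val{pre(f)}$ and $Q_i(\cdot,f)$ vanishes elsewhere.

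By \eqref{eq:dyn}, each odd-numbered axiom now follows from the next even-numbered one on applying $pre(e)\to(\cdot)$ to both sides. This uses the preceding sentence on $[f]$ for I17, and the Heyting laws $a\to(b\wedge c)=(a\to b)\wedge(a\to c)$, \ $a\to a=\top$, and $a\to(b\to c)=b\to c$ for $b\leq a$. \qed

\end{document}
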